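# Automorphisms of bosonic extensions and braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the bosonic extension of a quantum group of finite type, at a parameter which is not a root of unity. We determine all algebra automorphisms of $\mathcal A$. Each of them is, in a unique way, the product of a rescaling of the generators, a braid symmetry and a diagram automorphism. No compatibility with a grading, a basis or the shift is assumed.

It follows that the basis of simple $(q,t)$-characters of the quantum Grothendieck ring of a quantum loop algebra is determined, up to scalars, by the algebra structure alone. We also obtain the automorphism group of the derived Hall algebra of a Dynkin quiver, and show that this algebra determines the Dynkin diagram and the finite ground field.

**Contents**

1. Introduction
2. Bosonic extensions
3. Conjugation degrees
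4. Reduction by braid symmetries
5. The automorphism group
6. Quantum Grothendieck rings and derived Hall algebras

## 1 Introduction

**1.1** Let $\Bbbk$ be a field of characteristic zero, and let $v\in\Bbbk^\times$ be a square which is not a root of unity. Fix a Cartan datum of finite type with index set $I$, and let $U_v^+$ be the positive part of its quantum group. The *bosonic extension* $\mathcal A$ is generated by elements $f_{i,m}$ $(i\in I,\ m\in\mathbb Z)$. For fixed $m$ they generate a copy of $U_v^+$. Two consecutive copies generate Kashiwara's $q$-boson algebra [K], and generators of more distant copies commute up to powers of $v$.

In types $A,D,E$, these relations were found by Hernandez and Leclerc [HL]. They present both the quantum Grothendieck ring of a quantum loop algebra [N, VV, H] and Toën's derived Hall algebra [T] of a Dynkin quiver. The presentation was extended to all untwisted quantum loop algebras in [FHOO]. For arbitrary Cartan data, the algebra $\mathcal A$ and its global basis are studied in [KKOP3].

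**1.2** Andruskiewitsch and Dumas [AD] conjectured that, for a simple Lie algebra of rank at least two, every automorphism of $U_v^+$ rescales and permutes the Chevalley generators. This was proved by Yakimov [Y].

The algebra $\mathcal A$ has many more symmetries. Besides the torus $H=(\Bbbk^\times)^I$ and the group $\Gamma$ of diagram automorphisms, the braid group $\mathrm{Br}$ acts on it by automorphisms $T_b$ [KKOP2, JLO, KKOP4]. This action is faithful for generic $v$ [KKOP5]. As far as we know, the full automorphism group had not been determined for any Cartan datum. The method of [Y] starts from a connected grading and a quantum torus of finite rank, whereas $\mathcal A$ has no one-dimensional representation and has infinite Gelfand–Kirillov dimension. Our main result is:

**Theorem 1.1.** *Let $\mathcal A'$ and $\mathcal A$ be the bosonic extensions of two Cartan data of finite type, at the same parameter $v$.*

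*(a) Every $\Bbbk$-algebra isomorphism $\mathcal A'\to\mathcal A$ can be written uniquely as $h\circ T_b\circ\sigma$, where $h\in H$, $b\in\mathrm{Br}$, and $\sigma$ is induced by an isomorphism of Cartan data.*

*(b) In particular, $\operatorname{Aut}_\Bbbk(\mathcal A)\simeq H\rtimes(\mathrm{Br}\rtimes\Gamma)$.*

**1.3** Let $\mathfrak g$ be a complex simple Lie algebra. Let $\mathcal K_t(\mathfrak g)$ be the quantum Grothendieck ring, over $\mathbb C(t^{1/2})$, of the Hernandez–Leclerc category of $U_q(L\mathfrak g)$-modules. Its basis of simple $(q,t)$-characters is defined by a Kazhdan–Lusztig type algorithm, from a bar involution and a basis of standard modules. The isomorphisms constructed in [FHOO] and the braid symmetries are known to respect this basis. In fact every isomorphism does:

**Theorem 1.2.** *Every $\mathbb C(t^{1/2})$-algebra isomorphism $\mathcal K_t(\mathfrak g')\to\mathcal K_t(\mathfrak g)$ maps each simple $(q,t)$-character to a scalar multiple of a simple $(q,t)$-character.*

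**1.4** For a Dynkin quiver $\vec\Delta$ and a finite field $\mathbb F$, let $DH(\mathbb F\vec\Delta)$ be the twisted derived Hall algebra over $\mathbb C$, as in [HL, §8].

**Theorem 1.3.** *(a) The automorphism group of $DH(\mathbb F\vec\Delta)$ is $(\mathbb C^\times)^I\rtimes(\mathrm{Br}\rtimes\Gamma)$.*

*(b) The algebras $DH(\mathbb F\vec\Delta)$ and $DH(\mathbb F'\vec\Delta')$ are isomorphic if and only if $|\mathbb F|=|\mathbb F'|$ and the two quivers have the same Dynkin diagram.*

**1.5** The main difficulty in Theorem 1.1 is that the ordering of the copies of $U_v^+$ has to be recovered from the multiplication. We observe that conjugation by a generator is diagonalizable on $\mathcal A$, inside the skew field of fractions. For two elements $y,z$ with this property, we let $v^{\Lambda(y,z)}$ be the extreme eigenvalue of conjugation by $y$ occurring in $z$. The boson relation alone then forces
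$$\Lambda(f_{i,m+1},z)=\Lambda(z,f_{i,m}).$$
This identity is modelled on the properties of the degree of an $R$-matrix between simple modules [KKKO, KKOP1]. Here no module or basis is involved, so it applies to the images of the generators under an arbitrary isomorphism.

The identity shows that an isomorphism spreads each copy of $U_v^+$ over a bounded number of copies. We then reduce this number by braid symmetries. The reduction is an algebraic counterpart of arguments used for spherical twists in triangulated categories [BT, BDL, HW].

**1.6** In Section 2 we recall the facts that we need, and we locate an element of $\mathcal A$ by means of the generators with which it commutes. Section 3 introduces the integers $\Lambda(y,z)$, and Section 4 carries out the reduction. Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 2 Bosonic extensions

### 2.1 The algebra $\mathcal A$

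A Cartan datum of finite type is a lattice $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$ with a positive definite symmetric form such that $d_i=(\alpha_i,\alpha_i)/2\in\mathbb Z_{>0}$, and $c_{ij}=(\alpha_i,\alpha_j)/d_i\in\mathbb Z_{\le0}$ for $i\ne j$. We write $Q_+=\bigoplus_i\mathbb N\alpha_i$ and $v_i=v^{d_i}$. Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$. Let $\mathrm{Br}$ be the braid group, with generators $\mathbf s_i$ and positive monoid $\mathrm{Br}^+$.

The algebra $\mathcal A$ has generators $f_{i,m}$ and relations
$$\sum_{r+s=1-c_{ij}}(-1)^sf_{i,m}^{(r)}f_{j,m}f_{i,m}^{(s)}=0\qquad(i\ne j),\tag{1}$$
$$f_{i,m}f_{j,p}=v^{(-1)^{p-m+1}(\alpha_i,\alpha_j)}f_{j,p}f_{i,m}+\delta_{ij}\delta_{p,m+1}(1-v_i^2)\qquad(m<p),\tag{2}$$
where $f_{i,m}^{(r)}=f_{i,m}^r/[r]_{v_i}!$. It is graded by $Q$, with weights $|f_{i,m}|=(-1)^m\alpha_i$. The word *homogeneous* always refers to this grading.

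The torus $H=\operatorname{Hom}(Q,\Bbbk^\times)$ acts through the grading. A bijection $\sigma\colon I'\to I$ preserving the forms induces an isomorphism $f'_{j,m}\mapsto f_{\sigma(j),m}$. The group of those with $I'=I$ is $\Gamma$. We also have the automorphism $\Sigma\colon f_{i,m}\mapsto f_{i,m+1}$, called the *shift*, and the anti-automorphism $\star\colon f_{i,m}\mapsto f_{i,-m}$.

We denote by $\mathcal A[a,b]$ the subalgebra generated by the $f_{i,m}$ with $a\le m\le b$. The subalgebras $\mathcal A[m]$, $\mathcal A_{\le m}$, $\mathcal A_{\ge m}$ are defined similarly.

For homogeneous $x,y$, set $[x,y]=xy-v^{-(|x|,|y|)}yx$. Then (2) reads $[f_{i,m},f_{j,p}]=\delta_{ij}\delta_{p,m+1}(1-v_i^2)$, and we have
$$[x,yz]=[x,y]z+v^{-(|x|,|y|)}y[x,z],\qquad [xy,z]=x[y,z]+v^{-(|y|,|z|)}[x,z]y.\tag{3}$$
We say that $x,y\in\mathcal A$ *quasi-commute* if $xy=v^nyx$ for some $n\in\mathbb Z$.

### 2.2 Background

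We use the following known results.

**(A)** The algebra $U_v^+$ has a PBW basis, and a filtration whose associated graded algebra is a quantum affine space with parameters in $v^{\mathbb Z}$. The common kernel of Lusztig's twisted derivations $r_i$ $(i\in I)$ of $U_v^+$ is $\Bbbk$. See [Lu], [DK] and [J, Chapter 8].

**(B)** [HL, KKOP3] Each $\mathcal A[m]$ is isomorphic to $U_v^+$, and multiplication gives a linear isomorphism
$$\mathcal A[b]\otimes\mathcal A[b-1]\otimes\cdots\otimes\mathcal A[a]\xrightarrow{\ \sim\ }\mathcal A[a,b].$$

**(C)** [KKOP4; see also KKOP2, JLO, OP] There is an action $b\mapsto T_b$ of $\mathrm{Br}$ on $\mathcal A$ in which $T_i=T_{\mathbf s_i}$ is given by $T_i(f_{i,m})=f_{i,m+1}$ and
$$T_i(f_{j,m})=\bigl(v_i^{-1/2}(1-v_i^2)\bigr)^{c_{ij}}\sum_{r+s=-c_{ij}}(-v_i)^sf_{i,m}^{(r)}f_{j,m}f_{i,m}^{(s)}\qquad(j\ne i).$$
For $w\in W$, let $T_w$ be the product of the $T_i$ along a reduced expression. If $ws_i>w$, then $T_w(f_{i,m})\in\mathcal A[m]$.

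In the references, (B) and (C) are stated for an indeterminate $\mathbf v$. They specialize as follows. Let $R$ be the principal ideal domain obtained from $\mathbb Q[\mathbf v^{\pm1/2}]$ by inverting all $1-\mathbf v^k$ $(k\ge1)$. The weight spaces of the $R$-algebra defined by the Serre relations are free, since by the PBW theorem their dimension is the same over every residue field. Ordered products of their bases span the $R$-algebra defined by (1) and (2). These products are independent over $\mathbb Q(\mathbf v^{1/2})$, so they form a basis. The automorphisms $T_i^{\pm1}$ are defined over $R$, and we may specialize along $R\to\Bbbk$.

Note that $T_i$ maps the weight space of weight $\gamma$ to that of weight $s_i\gamma$, and that $T_i(\mathcal A_{\ge m})\subseteq\mathcal A_{\ge m}$.

**Lemma 2.1.** *The algebra $\mathcal A$ is an Ore domain. If $xy=cyx$ with $x,y\in\mathcal A\setminus\{0\}$ and $c\in\Bbbk$, then $c\in v^{\mathbb Z}$.*

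*Proof.* Filter $\mathcal A[a,b]$ by word length. By (B), the associated graded algebra is a tensor product of copies of $U_v^+$, twisted by powers of $v$. By (A), it degenerates further to a quantum affine space with parameters in $v^{\mathbb Z}$. Hence $\mathcal A[a,b]$ is a Noetherian domain, and the union $\mathcal A$ of these algebras is an Ore domain. The second claim follows by taking leading terms. ∎

### 2.3 Supports

**Lemma 2.2.** *Let $x\in\mathcal A$ be homogeneous.*

*(a) Suppose that $x\in\mathcal A_{\le m}$. Then $[x,f_{i,p}]=0$ for $p\ge m+2$. The bracket $[x,f_{i,m+1}]$ lies in $\mathcal A_{\le m}$, and it vanishes if and only if $x$ quasi-commutes with $f_{i,m+1}$.*

*(b) We have $x\in\mathcal A_{\le m}$ if and only if $x$ quasi-commutes with all $f_{i,p}$ such that $p\ge m+2$.*

*(c) Symmetrically, $x\in\mathcal A_{\ge m}$ if and only if $x$ quasi-commutes with all $f_{i,p}$ such that $p\le m-2$. In this case $[f_{i,p},x]=0$ for $p\le m-2$, and $x$ quasi-commutes with $f_{i,m-1}$ if and only if $[f_{i,m-1},x]=0$.*

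*Proof.* (a) The first two claims follow from (3). Put $f=f_{i,m+1}$. If $xf=v^nfx$, then $[x,f]$ lies in $f\mathcal A_{\le m}\cap\mathcal A_{\le m}$, which is zero by (B).

(b) The condition is necessary by (a). For the converse, it is enough to show that if $x\in\mathcal A_{\le b}$ and $[x,f_{i,b+1}]=0$ for all $i$, then $x\in\mathcal A_{\le b-1}$. Write $x=\sum_ku_kx_k$, where the $u_k\in\mathcal A[b]$ are homogeneous and the $x_k\in\mathcal A_{\le b-1}$ are homogeneous and linearly independent. By (3),
$$[x,f_{i,b+1}]=\sum_kv^{-(|x_k|,|f_{i,b+1}|)}[u_k,f_{i,b+1}]\,x_k .$$
By (B), all the brackets $[u_k,f_{i,b+1}]\in\mathcal A[b]$ vanish. But (3) shows that $u\mapsto[u,f_{i,b+1}]$ is the map $(1-v_i^2)r_i$ on $\mathcal A[b]\simeq U_v^+$. By (A), every $u_k$ is a scalar.

(c) Apply $\star$. ∎

**Corollary 2.3.** *Let $x\in\mathcal A$ be homogeneous.*

*(a) If $x\in\mathcal A_{\le m}$ and $w\in W$, then $T_w^{-1}(x)\in\mathcal A_{\le m}$. If moreover $ws_i<w$, then $T_w^{-1}(x)$ quasi-commutes with $f_{i,m+1}$.*

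*(b) If $x\in\mathcal A_{\ge m}$, then $T_i^{-1}(x)\in\mathcal A_{\ge m}$ if and only if $x$ quasi-commutes with $f_{i,m-1}$.*

*Proof.* (a) The element $x$ quasi-commutes with every homogeneous element of $\mathcal A_{\ge m+2}$. This subalgebra contains $T_w(f_{j,p})$ for $p\ge m+2$. If $ws_i<w$, it also contains $T_w(f_{i,m+1})=T_{ws_i}(f_{i,m+2})$. Apply $T_w^{-1}$ and Lemma 2.2 (b).

(b) The elements $T_i(f_{j,p})$ with $p\le m-2$ are homogeneous and lie in $\mathcal A_{\le m-2}$, with the single exception of $T_i(f_{i,m-2})=f_{i,m-1}$. Apply Lemma 2.2 (c). ∎

### 2.4 A separation lemma

**Lemma 2.4.** *Let $x\in\mathcal A_{\le m}$ and $y\in\mathcal A_{\ge m+1}$ be homogeneous elements which quasi-commute. Then, for every $i\in I$, either $x$ quasi-commutes with $f_{i,m+1}$, or $y$ quasi-commutes with $f_{i,m}$.*

*Proof.* Using $\Sigma$, we may assume that $m=-1$. By (B), we have $\mathcal A=\bigoplus_{\gamma\in Q}\mathcal A^\gamma$, where $\mathcal A^\gamma=\mathcal A_{\ge0}\cdot(\mathcal A_{\le-1})_\gamma$. We claim that, for all homogeneous $x\in\mathcal A_{\le-1}$ and $y\in\mathcal A_{\ge0}$,
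$$xy\equiv v^{-(|x|,|y|)}yx+\sum_{i\in I}\frac{v^{-(|x|+\alpha_i,\,|y|-\alpha_i)}}{1-v_i^2}\,[f_{i,-1},y]\,[x,f_{i,0}]\tag{4}$$
modulo the sum of the $\mathcal A^{|x|+\beta}$ with $\beta\in Q_+$ of height at least $2$.

We may suppose that $y$ is a monomial in the generators, and argue by induction on its length. The case $y=1$ is trivial. Let $y=gy'$ with $g$ a generator. Then
$$xy=v^{-(|x|,|g|)}g\,(xy')+[x,g]\,y'.$$
The bracket $[x,g]$ is zero unless $g=f_{i,0}$ for some $i$, and then it is an element of $\mathcal A_{\le-1}$ of weight $|x|+\alpha_i$. Apply the induction hypothesis to both products. The component in $\mathcal A^{|x|}$ is as stated. The component in $\mathcal A^{|x|+\alpha_i}$ is
$$\Bigl(\frac{v^{-(|x|,|g|)-(|x|+\alpha_i,\,|y'|-\alpha_i)}}{1-v_i^2}\,g\,[f_{i,-1},y']+\delta_{g,f_{i,0}}\,v^{-(|x|+\alpha_i,\,|y'|)}\,y'\Bigr)[x,f_{i,0}].$$
This agrees with (4), because
$$[f_{i,-1},gy']=v^{(\alpha_i,|g|)}g\,[f_{i,-1},y']+\delta_{g,f_{i,0}}(1-v_i^2)\,y'.$$

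If $x$ and $y$ quasi-commute, then $xy\in\mathcal A^{|x|}$. So (4) gives $[f_{i,-1},y]\,[x,f_{i,0}]=0$ for every $i$, and we conclude since $\mathcal A$ is a domain. ∎

## 3 Conjugation degrees

### 3.1 Split elements

Let $F$ be the skew field of fractions of $\mathcal A$. For $y\in\mathcal A\setminus\{0\}$, put
$$F^y_n=\{z\in F\mid yz=v^nzy\},\qquad F^y=\bigoplus_{n\in\mathbb Z}F^y_n .$$
The sum is direct because $v$ is not a root of unity, and $F^y$ is a $\mathbb Z$-graded subring of $F$. We call $y$ *split* if $\mathcal A\subseteq F^y$. This notion is preserved by every $\Bbbk$-algebra isomorphism.

Let $y$ be split and $z\in\mathcal A\setminus\{0\}$. We denote by $\operatorname{Sp}_y(z)$ the set of degrees of the nonzero components of $z$ in $F^y$. Its largest and smallest elements are written $\deg_y^+(z)$ and $\deg_y^-(z)$. As $F^y$ is a domain, both functions are additive on products. Moreover, $y$ and $z$ quasi-commute if and only if $\deg_y^+(z)=\deg_y^-(z)$.

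We call $(y,y')$ a *boson pair* if, for some integer $d>0$,
$$yy'=v^{2d}y'y+1-v^{2d}.$$
For example, $(f_{i,m},f_{i,m+1})$ is a boson pair. Put $u=yy'-1=v^{2d}(y'y-1)$. Then $yu=v^{2d}uy$ and $y'u=v^{-2d}uy'$. Hence
$$y'=y^{-1}+y^{-1}u\in F^y_0\oplus F^y_{2d},\qquad y=y'^{-1}+uy'^{-1}\in F^{y'}_0\oplus F^{y'}_{-2d}.\tag{5}$$

**Lemma 3.1.** *The generators $f_{i,m}$ are split.*

*Proof.* Let $y=f_{i,m}$, and let $\operatorname{Ad}_y$ be conjugation by $y$. It is enough to show that $F^y$ contains all the generators. For $f_{i,m\pm1}$, this is (5). For $f_{j,m}$ with $j\ne i$, the $q$-binomial theorem turns (1) into
$$\prod_{k=0}^{-c_{ij}}\bigl(\operatorname{Ad}_y-v_i^{c_{ij}+2k}\bigr)(f_{j,m})=0,$$
and the scalars $v_i^{c_{ij}+2k}$ are pairwise distinct. The remaining generators quasi-commute with $y$. ∎

### 3.2 The integers $\Lambda(y,z)$

**Lemma 3.2.** *Let $y,g$ be split, and let $z\in\mathcal A\setminus\{0\}$. Let $g_\circ,z_\circ$ be the lowest components of $g,z$ in $F^y$, or else their highest components. If $g_\circ z_\circ=v^nz_\circ g_\circ$, then $n\in\operatorname{Sp}_g(z)$.*

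*Proof.* Write
$$P(X)=\prod_{k\in\operatorname{Sp}_g(z)}(X-v^k)=\sum_{r=0}^Na_rX^r.$$
Then $P(\operatorname{Ad}_g)(z)=0$, that is, $\sum_ra_rg^rzg^{N-r}=0$. In $F^y$, take the component of this identity of degree $N\deg g_\circ+\deg z_\circ$. We get
$$0=\sum_ra_r\,g_\circ^rz_\circ g_\circ^{N-r}=P(v^n)\,z_\circ g_\circ^N .$$
Thus $P(v^n)=0$. ∎

For split elements $y,z$, we set $\Lambda(y,z)=\deg_y^+(z)$.

**Proposition 3.3.** *Let $y,z$ be split.*

*(a) We have $\deg_y^-(z)=-\Lambda(z,y)$. In particular, $y$ and $z$ quasi-commute if and only if $\Lambda(y,z)+\Lambda(z,y)=0$.*

*(b) If $(y,y')$ is a boson pair and $y'$ is split, then $\Lambda(y',z)=\Lambda(z,y)$.*

*Proof.* (a) The lowest component $z_\circ$ of $z$ in $F^y$ satisfies $z_\circ y=v^{-\deg_y^-(z)}yz_\circ$, and $y$ is its own lowest component. By Lemma 3.2,
$$-\deg_y^-(z)\in\operatorname{Sp}_z(y).$$
Using instead the highest component of $y$ in $F^z$, we obtain
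$$-\deg_z^+(y)\in\operatorname{Sp}_y(z).$$
The first relation gives $-\deg_y^-(z)\le\deg_z^+(y)$, and the second gives the opposite inequality.

(b) By (5), the lowest component of $y'$ in $F^y$ is $y^{-1}$. So Lemma 3.2 with $g=y'$ gives
$$-\deg_y^-(z)\in\operatorname{Sp}_{y'}(z).$$
By (5) again, the highest component of $y$ in $F^{y'}$ is $y'^{-1}$, so that
$$-\deg_{y'}^+(z)\in\operatorname{Sp}_y(z).$$
As before, these two relations imply $\deg_{y'}^+(z)=-\deg_y^-(z)$. Now use (a). ∎

**Corollary 3.4.** *Let $(y,y')$ and $(z,z')$ be boson pairs of split elements. Then $y$ and $z$ quasi-commute if and only if $y'$ and $z'$ do.*

*Proof.* Applying Proposition 3.3 (b) once to each pair, we get $\Lambda(y',z')=\Lambda(z',y)=\Lambda(y,z)$. Likewise $\Lambda(z',y')=\Lambda(z,y)$. The claim follows from Proposition 3.3 (a). ∎

**Example 3.5.** The boson relation by itself is not rigid. Take type $A_1$ with $d_1=1$, and write $f_m=f_{1,m}$. Since $f_0f_3=v^2f_3f_0$, the element $y'=f_1+f_3$ forms a boson pair with $f_0$. However, it is not split. Otherwise $\operatorname{Sp}_{f_1}(y')=\{0,-2\}$ would give $\Lambda(y',f_1)=2$, whereas $\Lambda(f_1,f_0)=0$.

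### 3.3 Locally inner automorphisms

We call an automorphism $\tau$ of $\mathcal A$ *locally inner* if, for every $z\in\mathcal A$, there is a nonzero $g\in\mathcal A$ such that $gz=\tau(z)g$.

**Lemma 3.6.** *A locally inner automorphism multiplies each generator by a scalar.*

*Proof.* Let $z=f_{j,p}$ and $gz=\tau(z)g$ with $g\ne0$. Choose a total order on the group $Q$. The highest and lowest weights of an element are additive on products. Hence $\tau(z)$ is homogeneous of weight $(-1)^p\alpha_j$.

In the same way, $\deg_y^\pm(\tau(z))=\deg_y^\pm(z)$ for every generator $y$. So $\tau(z)$ quasi-commutes with all $f_{i,m}$ such that $|m-p|\ge2$. By Lemma 2.2 and (B), it belongs to $\mathcal A_{\le p}\cap\mathcal A_{\ge p}=\mathcal A[p]$. The weight space of $\mathcal A[p]$ of weight $(-1)^p\alpha_j$ is $\Bbbk f_{j,p}$. ∎

### 3.4 Application to isomorphisms

Let $\mathcal A'$ be the bosonic extension of a second Cartan datum of finite type, with generators $f'_{j,p}$ $(j\in I')$.

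**Proposition 3.7.** *Let $\phi\colon\mathcal A'\to\mathcal A$ be an isomorphism, and put $x_{j,p}=\phi(f'_{j,p})$.*

*(a) Each $x_{j,p}$ is homogeneous.*

*(b) The element $x_{j,p}$ quasi-commutes with $f_{i,m}$ if and only if $x_{j,0}$ quasi-commutes with $f_{i,m-p}$.*

*(c) If $x_{j,0}\in\mathcal A[a,b]$, then $x_{j,p}\in\mathcal A[a+p,b+p]$ for all $p\in\mathbb Z$.*

*Proof.* (a) For $k\in I$, let $\tau_k\in H$ act on the weight space of weight $\gamma$ by $v^{(\alpha_k,\gamma)}$. Given $z\in\mathcal A$, we have $f_{k,m}z=\tau_k(z)f_{k,m}$ for every large even $m$. Thus $\tau_k$ is locally inner, and so is the automorphism $\phi^{-1}\tau_k\phi$ of $\mathcal A'$. By Lemma 3.6, $x_{j,p}$ is an eigenvector of every $\tau_k$. The joint eigenspaces of the $\tau_k$ are the weight spaces, since the form is nondegenerate.

(b) The $x_{j,p}$ are split by Lemma 3.1, and $(x_{j,p},x_{j,p+1})$ is a boson pair. Apply Corollary 3.4 repeatedly.

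(c) This follows from (a), (b) and Lemma 2.2. ∎

## 4 Reduction by braid symmetries

### 4.1 The width of an isomorphism

We keep the notation of §3.4. For $m\ge0$, we say that $\phi$ has *width at most $m$* if $x_{j,0}\in\mathcal A[0,m]$ for all $j\in I'$. Since $I'$ is finite, $\Sigma^k\phi$ has finite width for all large $k$.

If $\phi$ has width at most $m$, we define
$$L(\phi)=\{i\in I\mid f_{i,-1}\text{ fails to quasi-commute with some }x_{j,0}\},$$
$$R_m(\phi)=\{i\in I\mid f_{i,m+1}\text{ fails to quasi-commute with some }x_{j,0}\}.$$

**Lemma 4.1.** *If $\phi$ has width at most $m$ and $m\ge1$, then $L(\phi)\cap R_m(\phi)=\emptyset$.*

*Proof.* Suppose that $f_{i,m+1}$ does not quasi-commute with $x_{j,0}$, and that $f_{i,-1}$ does not quasi-commute with $x_{k,0}$. Put $x=x_{j,0}\in\mathcal A_{\le m}$ and $y=x_{k,m+1}$. By Proposition 3.7, $y$ lies in $\mathcal A_{\ge m+1}$ and does not quasi-commute with $f_{i,m}$. On the other hand, $x$ and $y$ quasi-commute by (2), because $m+1\ge2$. This contradicts Lemma 2.4. ∎

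### 4.2 Lowering the width

**Proposition 4.2.** *If $\phi$ has width at most $m$ and $m\ge1$, then there is $w\in W$ such that $T_w^{-1}\phi$ has width at most $m-1$.*

*Proof.* As $W$ is finite, we can choose $w$ of maximal length such that $\psi=T_w^{-1}\phi$ has width at most $m$. By Lemma 2.2 (b), it suffices to show that $R_m(\psi)$ is empty.

Suppose that $i\in R_m(\psi)$. Corollary 2.3 (a) shows that $ws_i>w$, hence $T_{ws_i}^{-1}\phi=T_i^{-1}\psi$. By Lemma 4.1, we have $i\notin L(\psi)$. So the elements $T_i^{-1}\psi(f'_{j,0})$ lie in $\mathcal A_{\ge0}$, by Corollary 2.3 (b). They also lie in $\mathcal A_{\le m}$, by Corollary 2.3 (a). Thus $T_{ws_i}^{-1}\phi$ has width at most $m$, contrary to the choice of $w$. ∎

**Example 4.3.** In type $A_2$, let $\phi=T_1$. Then $x_{1,0}=f_{1,1}$, and $x_{2,0}$ is a multiple of $f_{1,0}f_{2,0}-v_1f_{2,0}f_{1,0}$. Here $R_1(\phi)=\{1\}$ and $L(\phi)=\{2\}$. Proposition 4.2 holds with $w=s_1$.

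### 4.3 Isomorphisms of width zero

**Proposition 4.4.** *If $\phi$ has width at most $0$, then $\phi=h\circ\sigma$, where $h\in H$ and $\sigma$ is induced by an isomorphism of Cartan data.*

*Proof.* By Proposition 3.7 (c), we have $\phi(\mathcal A'[p])\subseteq\mathcal A[p]$ for all $p$. Since $\phi$ is onto, (B) forces equality. In particular, $\phi^{-1}$ also has width at most $0$.

Fix $p$. The $x_{j,p}$ generate $\mathcal A[p]$, and they are homogeneous with weights in $(-1)^p(Q_+\setminus\{0\})$. A simple root is not a sum of two nonzero elements of $Q_+$. Hence each $f_{i,p}$ is a scalar multiple of some $x_{j,p}$, and $|I|\le|I'|$. The same argument applies to $\phi^{-1}$. Therefore
$$x_{j,p}=a_{j,p}\,f_{\sigma_p(j),p}$$
for a bijection $\sigma_p\colon I'\to I$ and scalars $a_{j,p}\ne0$.

The elements $x_{j,p}$ and $x_{j,p+1}$ do not quasi-commute, so $\sigma_p$ does not depend on $p$. Call it $\sigma$. Relation (2) between $x_{j,0}$ and $x_{k,2}$ shows that $\sigma$ preserves the forms. Relation (2) between $x_{j,p}$ and $x_{j,p+1}$ then gives $a_{j,p}a_{j,p+1}=1$. So we may take $h(\alpha_{\sigma(j)})=a_{j,0}$. ∎

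## 5 The automorphism group

### 5.1 The shift

The automorphisms $T_b$ and the elements of $\Gamma$ normalize $H$. We also have $\sigma T_i\sigma^{-1}=T_{\sigma(i)}$ for $\sigma\in\Gamma$. Hence
$$G=\{h\,T_b\,\sigma\mid h\in H,\ b\in\mathrm{Br},\ \sigma\in\Gamma\}$$
is a subgroup of $\operatorname{Aut}_\Bbbk(\mathcal A)$.

**Lemma 5.1.** *The shift $\Sigma$ belongs to $G$.*

*Proof.* By (C), we have $T_{w_0}(f_{i,0})=T_{w_0s_i}(f_{i,1})\in\mathcal A[1]$. So $\Sigma^{-1}T_{w_0}$ has width at most $0$, and Proposition 4.4 applies. ∎

### 5.2 Faithfulness

For generic $v$, the faithfulness of the braid group action is due to [KKOP5]. We need it for every $v$, in the following form. Put $\mathcal P=\mathcal A_{\ge0}$.

**Proposition 5.2.** *(a) If $b,c\in\mathrm{Br}^+$ and $T_b\mathcal P\subseteq T_c\mathcal P$, then $b\in c\,\mathrm{Br}^+$.*

*(b) If $b,c\in\mathrm{Br}$ and $T_b\mathcal P=T_c\mathcal P$, then $b=c$.*

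*Proof.* (a) We use induction on the length of $b$. We may assume that $c=\mathbf s_ic'$ with $c'\in\mathrm{Br}^+$. Then $T_b\mathcal P\subseteq T_i\mathcal P$. It is enough to prove that $b\in\mathbf s_i\mathrm{Br}^+$, for then we can cancel $T_i$ and apply the induction hypothesis.

By Corollary 2.3 (b), we have $f_{i,0}\notin T_i\mathcal P$. So $b\ne1$, and we write $b=\mathbf s_jb'$ with $b'\in\mathrm{Br}^+$. We may assume that $j\ne i$.

Let $x\in T_b\mathcal P$ be homogeneous. Since $x\in T_i\mathcal P\cap T_j\mathcal P$, Corollary 2.3 (b) and Lemma 2.2 (c) give $[f_{i,-1},x]=[f_{j,-1},x]=0$. By (3), $x$ quasi-commutes with all homogeneous elements of the subalgebra $\mathcal B$ generated by $\mathcal A_{\le-2}$, $f_{i,-1}$ and $f_{j,-1}$.

Let $w$ be the longest element of $\langle s_i,s_j\rangle$, and let $p\le-2$. We use (C) in two cases.

- If $k\notin\{i,j\}$, then $T_w(f_{k,p})\in\mathcal A[p]$.
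- If $k\in\{i,j\}$, then $T_w(f_{k,p})=T_{ws_k}(f_{k,p+1})\in\mathcal A[p+1]$. Its weight is $\pm\alpha_i$ or $\pm\alpha_j$, so it is a multiple of $f_{i,p+1}$ or of $f_{j,p+1}$.

In both cases $T_w(f_{k,p})\in\mathcal B$. By Lemma 2.2 (c), $T_w^{-1}(x)\in\mathcal P$. We have shown that $T_b\mathcal P\subseteq T_w\mathcal P$, that is, $T_{b'}\mathcal P\subseteq T_{s_jw}\mathcal P$. By induction, the positive lift of $s_jw$ is a left divisor of $b'$. Hence the positive lift of $w$ is a left divisor of $b$, and so is $\mathbf s_i$.

(b) After left multiplication by a large power of the positive lift of $w_0$, both $b$ and $c$ are positive. By (a), each is a left divisor of the other. ∎

### 5.3 Proof of Theorem 1.1

Let $\phi\colon\mathcal A'\to\mathcal A$ be an isomorphism, and choose $k$ such that $\Sigma^k\phi$ has finite width. Repeated use of Proposition 4.2 gives $b\in\mathrm{Br}$ such that $T_b^{-1}\Sigma^k\phi$ has width at most $0$. By Proposition 4.4, we have $\phi=\Sigma^{-k}T_b\,h\,\sigma$. By Lemma 5.1, $\Sigma^{-k}T_b\,h\in G$, and so $\phi$ has the required form.

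If $\phi=h\,T_b\,\sigma$, then $\phi(\mathcal A'_{\ge0})=T_b\mathcal P$, because $H$ preserves every graded subspace. By Proposition 5.2 (b), this determines $b$. The values of $T_b^{-1}\phi$ on the generators then determine $\sigma$ and $h$. This proves (a). Part (b) follows from (a) and §5.1. ∎

**Example 5.3.** In type $A_1$, the automorphism group is $\Bbbk^\times\rtimes\mathbb Z$. It consists of the maps $f_m\mapsto a^{(-1)^m}f_{m+k}$. In type $A_2$, it is $(\Bbbk^\times)^2\rtimes(B_3\rtimes\mathbb Z/2)$, where $B_3$ is the braid group on three strands.

**Remark 5.4.** (a) Composing with $\star$, we also obtain all the anti-automorphisms of $\mathcal A$.

(b) The finiteness of $W$ is essential in the proof of Proposition 4.2, and we make no claim about Kac–Moody types. Surjectivity of $\phi$ is used to know that the $x_{j,p}$ are split in $\mathcal A$, so our argument does not cover endomorphisms.

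## 6 Quantum Grothendieck rings and derived Hall algebras

### 6.1 Proof of Theorem 1.2

We take $\Bbbk=\mathbb C(t^{1/2})$. Attach to $\mathfrak g$ its unfolded Dynkin diagram. This is the diagram of $\mathfrak g$ in types $A,D,E$, and it is of type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ when $\mathfrak g$ is of type $B_n$, $C_n$, $F_4$, $G_2$ respectively. We use three known results.

(i) The algebra $\mathcal K_t(\mathfrak g)$ is isomorphic to the bosonic extension of the unfolded diagram, with $v=t^{-1}$ in the conventions of [HL]. See [HL, Theorem 7.3] and [FHOO].

(ii) Under this isomorphism, the simple $(q,t)$-characters correspond to the normalized global basis of $\mathcal A$. This basis consists of homogeneous elements and is canonically attached to the Cartan datum [KKOP3].

(iii) The braid symmetries permute the global basis, up to scalars [KKOP4].

By Theorem 1.1 and (i), an isomorphism $\mathcal K_t(\mathfrak g')\to\mathcal K_t(\mathfrak g)$ has the form $h\,T_b\,\sigma$. By (ii) and (iii), each of the three factors maps basis elements to scalar multiples of basis elements. ∎

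### 6.2 Proof of Theorem 1.3

We take $\Bbbk=\mathbb C$. After a rescaling of the generators, [HL, Proposition 8.1] identifies $DH(\mathbb F\vec\Delta)$ with the bosonic extension of the underlying Dynkin diagram, with all $d_i=1$ and $v=|\mathbb F|^{-1/2}$. This gives (a), by Theorem 1.1. It also gives the sufficiency in (b).

Conversely, suppose that $DH(\mathbb F'\vec\Delta')\simeq DH(\mathbb F\vec\Delta)$. In the first algebra we have
$$f'_{j,0}f'_{j,2}=|\mathbb F'|\,f'_{j,2}f'_{j,0}.$$
By Lemma 2.1, $|\mathbb F'|$ is an integral power of $|\mathbb F|^{1/2}$. Hence $|\mathbb F|=p^a$ and $|\mathbb F'|=p^{a'}$ for the same prime $p$. Both algebras are therefore bosonic extensions at the parameter $p^{-1/2}$, for the two standard forms multiplied by $a$ and by $a'$. By Theorem 1.1 (a), these Cartan data are isomorphic. So $a=a'$, and the two Dynkin diagrams coincide. ∎

## References

[AD] N. Andruskiewitsch, F. Dumas, *On the automorphisms of $U_q^+(\mathfrak g)$*, in: Quantum groups, IRMA Lect. Math. Theor. Phys. 12, Eur. Math. Soc., 2008.

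[BDL] A. Bapat, A. Deopurkar, A. Licata, *Spherical objects and stability conditions on 2-CY quiver categories*, Math. Z. 303 (2023).

[BT] C. Brav, H. Thomas, *Braid groups and Kleinian singularities*, Math. Ann. 351 (2011).

[DK] C. De Concini, V. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92, Birkhäuser, 1990.

[FHOO] R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, *Isomorphisms among quantum Grothendieck rings and propagation of positivity*, J. reine angew. Math. 785 (2022).

[H] D. Hernandez, *Algebraic approach to $q,t$-characters*, Adv. Math. 187 (2004).

[HL] D. Hernandez, B. Leclerc, *Quantum Grothendieck rings and derived Hall algebras*, J. reine angew. Math. 701 (2015).

[HW] W. Hara, M. Wemyss, *Spherical and semibrick classifications*, preprint, 2022.

[J] J. C. Jantzen, *Lectures on quantum groups*, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

[JLO] I.-S. Jang, K.-H. Lee, S.-j. Oh, *Braid group action on quantum virtual Grothendieck ring through constructing presentations*, preprint, 2023.

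[K] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018).

[KKOP1] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Monoidal categorification and quantum affine algebras*, Compos. Math. 156 (2020).

[KKOP2] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Braid group action on the module category of quantum affine algebras*, Proc. Japan Acad. Ser. A 97 (2021).

[KKOP3] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Global bases for bosonic extensions of quantum unipotent coordinate rings*, Proc. Lond. Math. Soc. (2025).

[KKOP4] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Braid symmetries on bosonic extensions*, arXiv:2408.07312.

[KKOP5] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Faithful action of braid group on bosonic extensions*, preprint.

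[Lu] G. Lusztig, *Introduction to quantum groups*, Progr. Math. 110, Birkhäuser, 1993.

[N] H. Nakajima, *Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras*, Ann. of Math. 160 (2004).

[OP] S.-j. Oh, E. Park, *PBW theory for bosonic extensions of quantum groups*, Int. Math. Res. Not. (2025).

[T] B. Toën, *Derived Hall algebras*, Duke Math. J. 135 (2006).

[VV] M. Varagnolo, E. Vasserot, *Perverse sheaves and quantum Grothendieck rings*, Progr. Math. 210, Birkhäuser, 2003.

[Y] M. Yakimov, *Rigidity of quantum tori and the Andruskiewitsch–Dumas conjecture*, Selecta Math. 20 (2014).
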